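\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{sublemm}[subsubsection]{Lemma}

\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\CC}{\mathsf C}
\newcommand{\II}{\mathsf I}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sur}{\mathcal S}
\newcommand{\Kos}{\mathcal K}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\we}{\stackrel{\sim}{\rightarrow}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Minimal complexes for $\Gamma$-homology]{Minimal complexes for the Gamma-homology of algebras over an arbitrary operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffbeck computes the Gamma-homology of algebras over a connected binary Koszul operad $\PP$ by tensoring the Koszul construction $K\PP$ with the bar resolutions of the symmetric groups. We remove the three hypotheses on the operad and we determine the smallest complex of this kind. For every dg operad over a commutative ring, with arbitrary operations of arity $0$ and $1$, we give a necessary and sufficient condition for a sequence of modules to generate a complex computing Gamma-homology. In the Koszul case, any projective resolution of $K\PP$ can be used. Over a field, and for a connected operad of finite type, the minimal resolution gives a direct summand of every natural complex computing Gamma-homology. For the classical operads its dimension in degree $n$ is at most exponential in $n$, whereas the dimension of Hoffbeck's complex is at least $\exp((\frac14-o(1))\,n^2\log n)$.
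\end{abstract}

\maketitle

Over a field of characteristic $0$, the homology of algebras over a Koszul operad is computed by a small complex, of which the Hochschild, Harrison and Chevalley--Eilenberg complexes are instances (cf. \cite{GK}, \cite{Bal}, \cite{Mil}). Over other ground rings, the homology of the symmetric groups has to be taken into account. For commutative algebras this leads to the $\Gamma$-homology of Robinson and Whitehouse \cite{RW}, and to Robinson's complex \cite{Rob}. Hoffbeck \cite{Hof} defines the $\Gamma$-homology $H\Gamma^\PP_*$ of algebras over a connected operad $\PP$, and identifies it with the homology attached to a $\Sigma_*$-cofibrant replacement of $\PP$. His main theorem states that, if $\PP$ is binary and Koszul, then
\begin{equation}\label{eq:hoffbeck}
H\Gamma_*^\PP(A,E)=H_*\big(E\otimes (K\PP\boxtimes C_*(E\Sigma_\bullet))\circ A,\partial\big),
\end{equation}
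where $K\PP$ is the Koszul construction and $\boxtimes$ is the aritywise tensor product.

The aim of this paper is to extend this theorem to all operads, and to find the smallest complex which can stand on the right hand side.

The size is a real issue. In arity $r$ and in bar degree $d$, the complex \eqref{eq:hoffbeck} consists of $(r!)^d$ copies of $E\otimes K\PP(r)\otimes A^{\otimes r}$. For a more general operad, one can take the bar construction of the product of $\PP$ with the Barratt--Eccles operad (cf. \cite{BF}, \cite{Hof2}), which is larger still. Brantner, Campos and Nuiten \cite{BCN} resolve the symmetries of a cooperad by tensoring it with a cooperad of surjections. This device is not confined to binary operads. It lowers the number of copies to the Stirling number $S(r+d-1,r-1)$, which remains exponential in $d$ for $r\geq3$. For commutative algebras, Fresse's infinite bar complex \cite{Fbar} has polynomial growth in each arity, but it is built from the commutative product. Operations of arity $0$ are handled in characteristic $0$ by the curved Koszul duality of Hirsh and Mill\`es \cite{HM}.

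We prove that the only constraint on a complex of the shape \eqref{eq:hoffbeck} is the equivariant homotopy type of its generators. Suppose first that $\PP(1)=\KK$. Let $\PP_{\geq1}$ be the suboperad obtained by discarding $\PP(0)$, and let $\tilde A$ be the mapping cone of $\PP(0)\to A$. Then a cofibrant $\Sigma_*$-module $M$ carries a natural twisting differential such that
\[
H\Gamma^\PP_*(A,E)=H_*(E\otimes M\circ\tilde A,\partial)
\]
\emph{if and only if} $M$ is weakly equivalent, as a $\Sigma_*$-module, to the bar construction $B\PP_{\geq1}$ (Theorem \ref{thm:any}). No compatibility of $M$ with the cooperad structure is needed. If $\PP_{\geq 1}$ is Koszul, we can take any projective resolution of its Koszul construction, whatever the operations of arity $0$ are. One choice replaces $(r!)^d$ by $\binom{d+r-2}{d}$, over every ring. Theorem \ref{thm:main} is the general form of this statement, with no condition on $\PP(1)$.

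Over a field, and for $\PP$ connected with finite dimensional components, the minimal choice of $M$ gives a complex which splits off every natural complex computing $\Gamma$-homology (Theorem \ref{thm:minimal}). For a binary Koszul operad, its rate of growth in each arity is attained by the $\Gamma$-homology of trivial algebras (Proposition \ref{prop:arity}). For a class of operads which contains the commutative, Lie, pre-Lie and Poisson operads, its total dimension in degree $n$ is at most $\dim E\cdot(c\dim A)^{n+1}$ (Theorem \ref{thm:exp}). In the commutative case this is sharp up to the constant $c$.

Two points remain open. We give closed formulas for the differential when $\PP(0)=0$ and $\PP$ is weight graded, which includes all connected operads, but in general the differential is only constructed by induction on the arity. And we do not know whether the exponential bound holds for every finitely generated binary Koszul operad.

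Our starting point is a description of $\Gamma$-homology as functor homology. It is due to Pirashvili and Richter \cite{PR} in the commutative case. For $\Sigma_*$-cofibrant operads, related statements are in Fresse's book \cite{Fbook} and in the paper of Harpaz and Hoang \cite{HH}. We claim no novelty for this step, and we include a proof in the generality that we need. The induction on the arity follows the pattern of Reedy filtrations \cite{BM} and of Wall's construction \cite{Wall}. The cubes which take care of $\PP(0)$ are modelled on the homology of FI-modules \cite{CE}. The closed formula of Theorem \ref{thm:closed} is a direct extension of those of Robinson and Hoffbeck.

\vspace{0.3cm}

Section 1 sets up the functor homology. In Section 2 we prove the theorem for an arbitrary operad. In Section 3 we make the generators and the differential explicit. Section 4 is devoted to the minimal complex and to its size.

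\vspace{0.3cm}
\textbf{Convention.}
The ground ring $\KK$ is commutative. Our dg-modules are $\ZZ$-graded, with an internal differential $\delta$ of degree $-1$, and $s$ denotes the suspension. We write $(N,\partial)$ for $N$ equipped with the differential $\delta+\partial$. Signs which are not displayed follow the Koszul rule. As in \cite{Hof}, the dg-modules underlying operads and algebras are assumed to be cofibrant, which is automatic over a field. Coefficient modules are arbitrary. An operad is called connected if $\PP(0)=0$ and $\PP(1)=\KK$; this is \emph{not} assumed unless we say so. We regard $\Sigma_*$-modules as functors on finite sets and bijections. We write $\II$ for the unit $\Sigma_*$-module and $\ul r$ for $\{1,\dots,r\}$.

\section{Modules and functor homology}

\subsection{Modules over a dg-category}\label{sec:dgcat}
We use the projective model structure on the modules over a dg-algebra or a small dg-category, and the following standard facts (cf. \cite{Kel}). The cofibrant modules are the retracts of cell modules. A module is cofibrant if it has a well-ordered exhaustive filtration, split in graded modules, with cofibrant quotients. If $F$ is cofibrant, then $F\otimes-$ and $\Hom(F,-)$ preserve quasi-isomorphisms. A quasi-isomorphism between cofibrant modules is a homotopy equivalence.

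We write $M\simeq N$ if two modules are joined by a zigzag of quasi-isomorphisms. When $M$ is cofibrant, there is then a quasi-isomorphism $M\to N$.

\subsection{The category associated to an operad}
For a finite set $X$, put $X_+=X\sqcup\{\diamond\}$. Let $\PP$ be an operad. The dg-category $\Gamma=\Gamma_\PP$ has the finite sets as objects, and
\[
\Gamma(X,Y)=\bigoplus_{f:X_+\to Y_+}\ \bigotimes_{y\in Y_+}\PP(f^{-1}(y)),
\]
where $f$ ranges over the maps which fix $\diamond$. We write $(f,p)$ for a tensor $\bigotimes_y p_y$ in the summand of $f$, and we call $p_y$ its label at $y$.

The composite of $(f,p):X\to Y$ and $(g,q):Y\to Z$ lies over $gf$. Its label at $z\in Z$ is obtained by substituting $p_y$ in the input $y$ of $q_z$, for all $y\in g^{-1}(z)$. For the label at $\diamond$, we first substitute the $p_y$ with $y\neq\diamond$ in $q_\diamond$, and then we substitute the result in the input $\diamond$ of $p_\diamond$.

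Left modules are covariant functors and right modules are contravariant functors. The right $\Gamma$-modules are the infinitesimal $\PP$-bimodules. We pass to the skeleton formed by the sets $\ul r$, $r\geq0$, whenever this is convenient.

\subsection{Coefficients and K\"ahler differentials}
Let $A$ be a $\PP$-algebra. Its enveloping algebra $U=U_\PP(A)$ is spanned by the elements $p(\diamond,a_1,\dots,a_n)$, and its module of K\"ahler differentials $\Omega_\PP(A)$ by the elements $p(a_1,\dots,da_i,\dots,a_n)$, with the relations recalled in \cite[Section 2.1]{Hof}. A right $U$-module $E$ determines a left $\Gamma$-module
\[
L(A,E)(X)=E\otimes A^{\otimes X}.
\]
A morphism $(f,p)$ evaluates each $p_y$, $y\neq\diamond$, on the factors indexed by $f^{-1}(y)$, and multiplies the element of $E$ by $p_\diamond(\diamond,(a_x)_{f(x)=\diamond})$.

We also have a right $\Gamma$-module $\Omega=\Omega_\PP$, defined by
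\[
\Omega(Y)=\bigoplus_{y\in Y}\PP(Y)\,dy,\qquad
(q\,dy)\cdot(f,p)=\pm\sum_{x\in f^{-1}(y)}\big(p_\diamond\circ_\diamond q((p_{y'})_{y'\in Y})\big)\,dx .
\]
The morphisms with $f^{-1}(\diamond)=\{\diamond\}$ and $p_\diamond=1$ make any right $\Gamma$-module $N$ into a right $\PP$-module, so that the relative composite $N\circ_\PP A$ is defined.

\begin{sublemm}\label{lem:coend}
We have $N\otimes_\Gamma L(A,U)\cong N\circ_\PP A$, naturally in $N$. In particular $\Omega\otimes_\Gamma L(A,U)\cong\Omega_\PP(A)$ as left $U$-modules.
\end{sublemm}

\begin{proof}
The map from right to left inserts $1\in U$. As a right $\PP$-module, $\Gamma(-,Y)$ is the tensor product of $X\mapsto\PP(X_+)$ with copies of $\PP$ indexed by $Y$. The functor $-\circ_\PP A$ preserves tensor products and sends these factors to $U$ and to $A$. So our map is an isomorphism for $N=\Gamma(-,Y)$. Both sides preserve sums and cokernels, and every graded module is the cokernel of a map between sums of shifted representable modules. This proves the first claim. The generators and relations of $\Omega\circ_\PP A$ are those of $\Omega_\PP(A)$.
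\end{proof}

\subsection{Definition of $\Gamma$-homology}
Choose a $\Sigma_*$-cofibrant replacement $\QQ\we\PP$, and a cofibrant replacement $B\we A$ in $\QQ$-algebras (cf. \cite[Chapter 12]{Fbook}). For a right $U$-module $E$ and a left $U$-module $E'$, we set
\begin{align*}
H\Gamma_*^\PP(A,E)&=H_*(E\otimes_{U_\QQ(B)}\Omega_\QQ(B)),\\
H\Gamma^*_\PP(A,E')&=H^*(\Hom_{U_\QQ(B)}(\Omega_\QQ(B),E')).
\end{align*}
For connected operads, this agrees with the definition of \cite{Hof} by the comparison theorems in Section 2 of that paper.

We may assume that $B$ is a cell algebra. Thus $B=(\QQ\circ V,\partial)$, where $V$ has a well-ordered basis $(v_\alpha)$ and $\partial v_\alpha$ lies in the subalgebra generated by the $v_\beta$ with $\beta<\alpha$. Then $\Omega_\QQ(B)=(U_\QQ(B)\otimes V,\partial)$ is a cell module over $U_\QQ(B)$. The next lemma is a known fact (cf. \cite[Chapter 15]{Fbook}).

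\begin{sublemm}\label{lem:cell}
The dg-module $B$ is cofibrant. If $N\to N'$ is a quasi-isomorphism of right $\QQ$-modules which are cofibrant as $\Sigma_*$-modules, then $N\circ_\QQ B\to N'\circ_\QQ B$ is a quasi-isomorphism.
\end{sublemm}

\begin{proof}
As a graded module, $N\circ_\QQ B=N\circ V$ is the sum of the modules $N(n)\otimes_{\Sigma_\mu}\KK v_\mu$. Here $\mu$ is a multiset of $n$ indices, $v_\mu$ is the corresponding monomial and $\Sigma_\mu$ is its Young subgroup. The twisting part of the differential replaces one index by finitely many smaller indices. So it decreases $\mu$ for the multiset order, which is a well-order.

We get a well-ordered filtration whose quotients are the dg-modules $N(n)\otimes_{\Sigma_\mu}\KK v_\mu$. They are cofibrant, and the case $N=\QQ$ gives the first claim. Each map $N(n)\to N'(n)$ is an equivariant homotopy equivalence, hence induces a quasi-isomorphism on the quotients. The second claim follows by transfinite induction.
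\end{proof}

\begin{prop}\label{prop:tor}
Let $F\we\Omega$ be a cofibrant replacement in right $\Gamma$-modules. Then
\begin{align*}
H\Gamma_*^\PP(A,E)&=H_*(F\otimes_\Gamma L(A,E)),\\
H\Gamma^*_\PP(A,E')&=H^*(\Hom_U(F\otimes_\Gamma L(A,U),E')).
\end{align*}
\end{prop}

\begin{proof}
Put $U'=U_\QQ(B)$. It suffices to show that the left $U$-modules $U\otimes_{U'}\Omega_\QQ(B)$ and $F\otimes_\Gamma L(A,U)$ are homotopy equivalent.

Choose a cell replacement $F'\we\Omega_\QQ$ over $\Gamma_\QQ$. The $\Sigma_n$-modules $\Gamma_\QQ(\ul n,Y)$ and $\Omega_\QQ(\ul n)$ are sums of modules induced from cofibrant modules over Young subgroups. Hence $F'$ and $\Omega_\QQ$ are cofibrant as $\Sigma_*$-modules. By Lemmas \ref{lem:coend} and \ref{lem:cell}, the map $F'\otimes_{\Gamma_\QQ}L(B,U')\to\Omega_\QQ(B)$ is a quasi-isomorphism. Both sides are cofibrant over $U'$, so it is a homotopy equivalence. Extending scalars, we get a homotopy equivalence
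\[
F'\otimes_{\Gamma_\QQ}L(B,U)\to U\otimes_{U'}\Omega_\QQ(B).
\]
The map $B\to A$ is a homotopy equivalence of dg-modules. So we also have a quasi-isomorphism of cofibrant $U$-modules
\[
F'\otimes_{\Gamma_\QQ}L(B,U)\to F'\otimes_{\Gamma_\QQ}L(A,U)=(F'\otimes_{\Gamma_\QQ}\Gamma_\PP)\otimes_{\Gamma_\PP}L(A,U).
\]
Finally, $\Gamma_\QQ\to\Gamma_\PP$ and $\Omega_\QQ\to\Omega_\PP$ are quasi-isomorphisms on all components. Therefore $F'\otimes_{\Gamma_\QQ}\Gamma_\PP$ is a cofibrant replacement of $\Omega_\PP$, and it is homotopy equivalent to $F$.
\end{proof}

\subsection{Natural complexes}\label{sec:natural}
By a \emph{natural complex} we mean a complex $F\otimes_\Gamma L(A,E)$, where $F$ is a cofibrant right $\Gamma$-module equipped with a morphism $\epsilon:F\to\Omega$. Such a complex is built from the modules $E\otimes A^{\otimes r}$, and its differential is given by operations of $\PP$.

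The morphism $\epsilon$ lifts to a cofibrant replacement of $\Omega$, uniquely up to homotopy. This gives a comparison map from the homology of the natural complex to $H\Gamma_*^\PP(A,E)$. We say that the complex \emph{computes $\Gamma$-homology} if this map is an isomorphism for all $A$ and $E$. We say that $F$ is a \emph{resolution} if $\epsilon$ is a quasi-isomorphism.

\begin{sublemm}\label{lem:detect}
A natural complex computes $\Gamma$-homology if and only if $F$ is a resolution.
\end{sublemm}

\begin{proof}
One implication is Proposition \ref{prop:tor}. For the other, fix a finite set $Y$ and put
\[
A=\bigoplus_{Z\subset Y}\PP(Z),\qquad E=\bigoplus_{Z\subset Y}\PP(Z_+).
\]
We let $\PP$ act on $A$, and $U_\PP(A)$ act on $E$, by composition when the subsets involved are disjoint, and by zero otherwise. These objects are graded by $\mathbb N^Y$, and the component of $L(A,E)$ of multidegree $(1,\dots,1)$ is $\Gamma(Y,-)$. So $F(Y)$ is a direct summand of $F\otimes_\Gamma L(A,E)$, naturally in $F$. On this summand, the comparison map is the map $H_*(F(Y))\to H_*(\Omega(Y))$ induced by $\epsilon$.
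\end{proof}

\section{Gamma-homology over an arbitrary operad}

In this section $\PP$ is any operad. We first define the modules which prescribe the generators of a resolution. Then we construct the pieces from which resolutions are assembled.

\subsection{Derived indecomposables}
Let $\Sur\subset\Gamma$ be the subcategory spanned by the morphisms $(f,p)$ with $f$ surjective. It is the category associated to $\PP_{\geq1}$, and $\Sur(X,Y)=0$ if $|X|<|Y|$. We set
\[
G_r=\Sur(\ul r,\ul r)=(\PP(1)^{op}\otimes\PP(1)^{\otimes r})\rtimes\Sigma_r .
\]
When $\PP(1)=\KK$, this is the group algebra $\KK[\Sigma_r]$.

The components of $\Sur(\ul r,-)$ at the sets with fewer than $r$ elements form a submodule $J_r$. The quotient $R_r=\Sur(\ul r,-)/J_r$ has the value $G_r$ at $\ul r$, and vanishes at $\ul n$ for $n\neq r$. For a right $\Sur$-module $N$, we consider the two-sided bar construction
\[
\Theta_r(N)=B(N,\Sur,R_r),
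\]
formed on the skeleton of $\Sur$. It is a right $G_r$-module, which represents the derived tensor product $N\otimes^{\mathbb L}_\Sur R_r$. The functor $\Theta_r$ preserves quasi-isomorphisms, short exact sequences and increasing unions. We apply it to $\Gamma$-modules by restriction, and we define
\[
\Theta_\PP(r)=\Theta_r(\Omega).
\]
This module depends only on $\PP_{\geq1}$. We prove in Section 3 that $\Theta_\PP(r)\simeq B\PP_{\geq1}(r)$ when $\PP(1)=\KK$.

\begin{sublemm}\label{lem:theta}
\begin{enumerate}
\item If $N(\ul n)$ is acyclic for all $n<r$, then $\Theta_r(N)\simeq N(\ul r)$ as $G_r$-modules.
\item Let $M$ be a cofibrant right $G_k$-module. Then $\Theta_r(M\otimes_{G_k}\Sur(-,\ul k))$ is acyclic if $k\neq r$, and is equivalent to $M$ if $k=r$.
\end{enumerate}
\end{sublemm}

\begin{proof}
(1) Each summand of $B(N,\Sur,J_r)$ is the tensor product of some $N(\ul n)$, $n<r$, with cofibrant dg-modules. Hence this complex is acyclic, and we have quasi-isomorphisms
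\[
\Theta_r(N)\leftarrow B(N,\Sur,\Sur(\ul r,-))\rightarrow N(\ul r).
\]
(2) The $\Sur$-module $M\otimes_{G_k}\Sur(-,\ul k)$ is cofibrant. So its derived tensor product with $R_r$ is the ordinary one, namely $M\otimes_{G_k}R_r(\ul k)$.
\end{proof}

\subsection{Operations of arity zero}
For $u\in\PP(0)$ and $x\notin X$, let $\iota_x(u):X\to X\sqcup\{x\}$ be the morphism over the inclusion, with label $u$ at $x$ and label $1$ elsewhere. For distinct $x$, these morphisms commute in the graded sense. So a left $\Gamma$-module $L$ gives rise to the total complex of a cube
\[
\tilde L(r)=\bigoplus_{S\subset\ul r}(s\PP(0))^{\otimes S}\otimes L(\ul r\smallsetminus S).
\]
Its differential is the internal one, plus the sum over $x\in S$ of the maps which remove the factor $su_x$ and apply $\iota_x(u_x)$.

The algebra $G_r$ acts on $\tilde L(r)$ on the left. Permutations act in the obvious way. A unary label at $x\in\ul r_+$ acts on the corresponding factor $s\PP(0)$ if $x\in S$, and on $L$ otherwise. For $L=L(A,E)$ we find
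\[
\tilde L(r)=E\otimes\tilde A^{\otimes r},\qquad\text{where }\tilde A=\mathrm{Cone}(\PP(0)\to A).
\]

Let $T_r(Y)$ be the result of this construction for $L=\Gamma(Y,-)$. Then $T_r$ is a right $\Gamma$-module with a commuting left action of $G_r$, and $T_r\otimes_\Gamma L=\tilde L(r)$. The summand $S=\emptyset$ is a sub-bimodule $\Gamma(-,\ul r)\subset T_r$. If $\PP(0)=0$, then $T_r=\Gamma(-,\ul r)$ and $\tilde A=A$.

\begin{sublemm}\label{lem:T}
\begin{enumerate}
\item For every cofibrant right $G_r$-module $M$, the $\Gamma$-module $M\otimes_{G_r}T_r$ is cofibrant.
\item The inclusion $\Sur(-,\ul r)\to T_r$ is a quasi-isomorphism of $G_r$-$\Sur$-bimodules.
\item Let $N$ be a right $\Gamma$-module such that $N(\ul n)$ is acyclic for all $n<r$. Then the restriction $\Hom_\Gamma(T_r,N)\to N(\ul r)$ is a surjective quasi-isomorphism of right $G_r$-modules.
\end{enumerate}
\end{sublemm}

\begin{proof}
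Filter $T_r$ by the cardinality of $S$. The quotients are sums of modules $(s\PP(0))^{\otimes S}\otimes\Gamma(-,\ul r\smallsetminus S)$, so $T_r$ is cofibrant over $\Gamma$. This gives (1), because the functor
\[
\Hom_\Gamma(M\otimes_{G_r}T_r,-)=\Hom_{G_r}(M,\Hom_\Gamma(T_r,-))
\]
then preserves surjective quasi-isomorphisms.

The same filtration shows that the map in (3) is surjective, and that its kernel is a finite extension of the complexes $\Hom_\KK((s\PP(0))^{\otimes S},N(\ul r\smallsetminus S))$ with $S\neq\emptyset$. These are acyclic, since $\PP(0)$ is cofibrant.

For (2), we regard a map to $(\ul r\smallsetminus S)_+$ as a map to $\ul r_+$. The dg-module $T_r(Y)$ then splits as a sum over the pointed maps $f:Y_+\to\ul r_+$. The summand of $f$ is the tensor product of the $\PP(f^{-1}(x))$ for $x$ in the image of $f$, and of one copy of the cone of $\mathrm{id}_{\PP(0)}$ for each $x$ outside the image. It is contractible if $f$ is not surjective, and the other summands form $\Sur(Y,\ul r)$.
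\end{proof}

\begin{theo}\label{thm:main}
Let $\PP$ be any operad. For each $r\geq1$, let $M(r)$ be a cofibrant right $G_r$-module. The following conditions are equivalent.
\begin{enumerate}
\item We have $M(r)\simeq\Theta_\PP(r)$ as $G_r$-modules, for every $r\geq1$.
\item There are a $\Gamma$-linear twisting homomorphism $\partial$ on $F=\bigoplus_r M(r)\otimes_{G_r}T_r$, which strictly decreases $r$, and a morphism $\epsilon:(F,\partial)\to\Omega$, such that the natural complex
\[
\Big(\bigoplus_{r\geq1}M(r)\otimes_{G_r}(E\otimes\tilde A^{\otimes r}),\ \partial\Big)
\]
computes $H\Gamma_*^\PP(A,E)$.
\end{enumerate}
In this situation, $(F,\partial)$ also computes $\Gamma$-cohomology as in Proposition \ref{prop:tor}.
\end{theo}

\begin{proof}
For any $\partial$ which strictly decreases $r$, let $F_r\subset (F,\partial)$ be the submodule formed by the first $r$ summands. By Lemma \ref{lem:T}(1), the module $(F,\partial)$ is cofibrant. By Lemma \ref{lem:detect}, condition (2) thus asks for a quasi-isomorphism $\epsilon$. By Lemmas \ref{lem:T}(2) and \ref{lem:theta}(2), we have
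\begin{equation}\label{eq:layers}
\Theta_r(F_k/F_{k-1})\simeq 0\quad\text{for }k\neq r,\qquad \Theta_r(F_r/F_{r-1})\simeq M(r).
\end{equation}
Hence $\Theta_r(F,\partial)\simeq M(r)$. This proves that (2) implies (1).

Assume (1). We construct $F_r\to\Omega$ by induction, in such a way that its cone is acyclic at $\ul n$ for all $n\leq r$. We can start with $F_0=0$, since $\Omega(\emptyset)=0$.

Suppose that $F_{r-1}\to\Omega$ is constructed, and let $N=\Omega\oplus sF_{r-1}$ be its cone. By \eqref{eq:layers} for $k<r$, the complex $\Theta_r(F_{r-1})$ is acyclic. Using Lemmas \ref{lem:theta}(1) and \ref{lem:T}(3), we obtain equivalences of $G_r$-modules
\[
M(r)\simeq\Theta_r(\Omega)\simeq\Theta_r(N)\simeq N(\ul r)\simeq\Hom_\Gamma(T_r,N).
\]
As $M(r)$ is cofibrant, there is a quasi-isomorphism $M(r)\to\Hom_\Gamma(T_r,N)$. Its adjoint is a morphism of $\Gamma$-modules
\[
\phi=(\phi_0,s\phi_1):M(r)\otimes_{G_r}T_r\to N .
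\]
On the new summand we set $\epsilon=\phi_0$ and $\partial=-\phi_1$. The two components of the equation which says that $\phi$ is a chain map say that $F_r$ is a complex and that $\epsilon:F_r\to\Omega$ is a chain map. Moreover, the cone of $F_r\to\Omega$ is the cone of $\phi$.

At $\ul n$ with $n<r$, the source of $\phi$ is acyclic by Lemma \ref{lem:T}(2), and the target is acyclic by the induction hypothesis. At $\ul r$, consider
\[
M(r)\longrightarrow M(r)\otimes_{G_r}T_r(\ul r)\stackrel{\phi}{\longrightarrow}N(\ul r).
\]
The first map is a quasi-isomorphism by Lemma \ref{lem:T}(2). The composite is one by construction and by Lemma \ref{lem:T}(3). So $\phi$ is a quasi-isomorphism at $\ul r$, which completes the induction.

For fixed $n$, the maps $F_r(\ul n)\to\Omega(\ul n)$ are quasi-isomorphisms for all $r\geq n$. Passing to the union, we conclude that $(F,\partial)$ is a resolution.
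\end{proof}

\subsection{Remark}\label{rem:extend}
Suppose that we already have a resolution $F^-$ as in the theorem for the operad $\PP_{\geq1}$, with the same generators $M$. Then $F$ can be chosen to contain $F^-$ as an $\Sur$-submodule, with the same differential.

Indeed, assume that $F^-_{r-1}\subset F_{r-1}$ compatibly with $\epsilon$. This inclusion is a quasi-isomorphism by Lemma \ref{lem:T}(2). Since $F^-(\ul r)=F_r^-(\ul r)$, the attaching map of $F_r^-$ gives a quasi-isomorphism $M(r)\to N(\ul r)$. It lifts to $\Hom_\Gamma(T_r,N)$ by Lemma \ref{lem:T}(3), and we use this lift to define $\phi$. So only the terms of the differential which involve a factor $s\PP(0)$ have to be found by induction.

\section{Explicit complexes}

We now identify $\Theta_\PP$ and give formulas for the differential. We first build one explicit resolution, and then we transfer its differential to the others.

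\subsection{Twisting cochains}\label{sec:twisting}
Until Theorem \ref{thm:closed} inclusive, we assume that $\PP(0)=0$ and that $\PP$ is weight graded: $\PP=\bigoplus_{w\geq0}\PP_{(w)}$, with $\PP_{(0)}=\II$. Every connected operad is of this kind, with $\PP(r)$ in weight $r-1$. So is every quadratic operad with generators of positive arities.

Let $\CC$ be a weight graded cooperad with cofibrant components, such that $\CC(0)=0$ and $\CC_{(0)}=\II$. Let $\kappa:\CC\to\PP$ be a twisting cochain which preserves the weight. Thus $\kappa$ has degree $-1$, vanishes in weight $0$, and satisfies $\delta(\kappa)+\kappa\star\kappa=0$ in the convolution algebra. We assume that $\kappa$ is \emph{acyclic}, which means that the twisted composite $\CC\circ_\kappa\PP$ is acyclic in positive weights.

The bar construction $\CC=B\PP$ always has this property. If $\PP$ is Koszul, then so does $\CC=K\PP$, and $K\PP\to B\PP$ is a quasi-isomorphism (cf. \cite[Sections 4 and 5]{Fkos}, \cite[Chapters 6 and 7]{LV}). Over a ring, the cofibrancy of the components of $K\PP$ is part of the definition of a Koszul operad.

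\subsection{Definition of the complex}
For a nonempty subset $S\subset X$, put $X/S=(X\smallsetminus S)\sqcup\{e\}$. For $\gamma\in\CC(X)$, we write $\sum\gamma'\circ_e\gamma''$ for the component of the coproduct of $\gamma$ in $\CC(X/S)\otimes\CC(S)$, the counit terms being included.

We need two kinds of morphisms of $\Gamma$, in which the unspecified labels are equal to $1$.
\begin{itemize}
\item For $p\in\PP(S)$, the morphism $m_S(p):X\to X/S$ collapses $S$ to $e$ and has label $p$ at $e$.
\item For $p\in\PP(X/S)$, the morphism $n_S(p):X\to S$ sends $X\smallsetminus S$ to $\diamond$. Its label at $\diamond$ is $p$, with the input $e$ renamed $\diamond$.
\end{itemize}
Let $L$ be a left $\Gamma$-module. A homomorphism of $\Sigma_*$-modules $\alpha:\CC\to\PP$ defines two operators on $\bigoplus_r\CC(r)\otimes_{\Sigma_r}L(\ul r)$:
\begin{align*}
D^+_\alpha(\gamma\otimes\ell)&=\sum_S\sum(-1)^{|\alpha||\gamma'|}\ \gamma'\otimes m_S(\alpha\gamma'')\,\ell,\\
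D^-_\alpha(\gamma\otimes\ell)&=\sum_S\sum(-1)^{(|\alpha|+|\gamma'|)|\gamma''|}\ \gamma''\otimes n_S(\alpha\gamma')\,\ell .
\end{align*}
We set $\partial=D^+_\kappa-D^-_\kappa$, and we denote the resulting twisted object by $C_\kappa(L)$. For $L=L(A,E)$, this is the classical complex of \cite{Bal} and \cite{Mil}.

\begin{sublemm}
We have $(\delta+\partial)^2=0$.
\end{sublemm}

\begin{proof}
The commutator of $\delta$ with $D^\pm_\alpha$ is $D^\pm_{\delta(\alpha)}$. So it is enough to show that $\partial^2=D^+_{\kappa\star\kappa}-D^-_{\kappa\star\kappa}$.

By coassociativity, the terms of both sides are indexed by the decompositions of $\gamma$ along trees with three vertices, one vertex being kept and the other two being sent to $\PP$ by $\kappa$. Such a tree is a chain or a fork. Let $\gamma_1,\gamma_2,\gamma_3$ be the labels of the vertices, starting from the root, and let $a,b,c$ be their degrees. There are five cases.
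\begin{itemize}
\item The chains whose root is kept occur in $(D^+_\kappa)^2$, with the sign $(-1)^b$. They add up to $D^+_{\kappa\star\kappa}$.
\item Each fork whose root is kept occurs twice in $(D^+_\kappa)^2$, with opposite signs, because $\kappa$ has odd degree.
\item Each chain whose middle vertex is kept occurs once in $D_\kappa^+D_\kappa^-$ and once in $D_\kappa^-D_\kappa^+$. The signs are opposite for the same reason.
\item The forks whose upper vertex $\gamma_2$ is kept occur in $D_\kappa^-D_\kappa^+$ and in $D^-_{\kappa\star\kappa}$, both times as $(-1)^{a+ab}\gamma_2\otimes n(\kappa\gamma_1\circ\kappa\gamma_3)\ell$.
\item The chains whose top vertex is kept occur in $D^-_{\kappa\star\kappa}$, as $(-1)^{a+(a+b)c}\gamma_3\otimes n(\kappa\gamma_1\circ\kappa\gamma_2)\ell$. They occur with the opposite sign in $(D_\kappa^-)^2$, since $n(q)n(p)=(-1)^{|p||q|}n(p\circ_\diamond q)$.
\end{itemize}
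Adding the five contributions gives the identity.
\end{proof}

\subsection{Maps between linear orders}
Let $W(X)$ be the complex spanned in degree $d$ by the tuples $\ul w=(w_0,\dots,w_d)$ of linear orders on $X$, with the alternating sum of the omissions as differential. Thus $W(\ul r)=C_*(E\Sigma_r)$ is a free resolution of $\KK$ over $\KK[\Sigma_r]$.

A pointed surjection $f:X_+\to Y_+$ sends a linear order on $X$ to the linear order on $Y$ for which
\[
y<y'\iff\min f^{-1}(y)<\min f^{-1}(y').
\]
This is functorial, because the minimum of a union is the least of the minima. We write $\ul w/S$ and $\ul w|_S$ for the images of $\ul w$ under the surjections underlying $m_S$ and $n_S$.

Since $\PP(0)=0$, all the morphisms of $\Gamma$ lie over surjections. So $X\mapsto W(X)\otimes L(X)$ is a left $\Gamma$-module, on which $(f,p)$ acts as $W(f)\otimes L(f,p)$. The augmentation of $W$ gives a morphism $W\otimes L\to L$.

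\subsection{Homology of the complex}
We consider the right $\Gamma$-modules
\[
\Kos(Y)=C_\kappa(\Gamma(Y,-)),\qquad \Kos_W(Y)=C_\kappa(W\otimes\Gamma(Y,-)).
\]
We have $\Kos_W\otimes_\Gamma L=C_\kappa(W\otimes L)$.

Define a $\Gamma$-linear map $\epsilon:\Kos\to\Omega$ by sending the generator $1\in\CC_{(0)}(\{x\})$ to $1\,dx$, and the generators of positive weight to $0$. For $\gamma\in\CC(X)$ of positive weight, the terms of $\partial\gamma$ with a generator of weight $0$ are
\[
1\otimes m_X(\kappa\gamma)-\sum_{x\in X}1\otimes n_{\{x\}}(\kappa\gamma).
\]
Both parts are sent to $\sum_x\kappa(\gamma)\,dx$. Hence $\epsilon$ is a chain map.

\begin{sublemm}\label{lem:KW}
The composite $\Kos_W\to\Kos\to\Omega$ makes $\Kos_W$ a resolution.
\end{sublemm}

\begin{proof}
Filter $\Kos_W$ and $\Kos$ by the weight of $\CC$, which $\partial$ strictly decreases. The quotients of $\Kos_W$ are sums of modules $(\CC_{(w)}(r)\otimes W(\ul r))\otimes_{\Sigma_r}\Gamma(-,\ul r)$. The first factor is cofibrant over $\KK[\Sigma_r]$, so $\Kos_W$ is cofibrant.

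The group $\Sigma_r$ acts freely on the surjections $Y_+\to\ul r_+$. Thus $\Gamma(Y,\ul r)$ is the tensor product of $\KK[\Sigma_r]$ with a cofibrant dg-module. It follows that $\Kos_W\to\Kos$ is a quasi-isomorphism on the quotients of the filtration, hence a quasi-isomorphism.

Separating the label at $\diamond$ from the others, we write
\[
\Kos(Y)=\bigoplus_{Z\subset Y}\PP(Z_+)\otimes(\CC\circ\PP)(Y\smallsetminus Z).
\]
The differential preserves the total weight. The operator $D^+_\kappa$ is the twisting differential of $\CC\circ_\kappa\PP$, and $D^-_\kappa$ strictly increases the weight of the factor $\PP(Z_+)$.

The part in which $\CC\circ\PP$ has weight $0$ is the subcomplex $\bigoplus_{y\in Y}\PP((Y\smallsetminus\{y\})_+)$, which $\epsilon$ maps isomorphically onto $\Omega(Y)$. Filter the quotient by the weight of $\PP(Z_+)$. This filtration is finite in each total weight, and its subquotients are acyclic because $\kappa$ is. So $\epsilon$ is a quasi-isomorphism.
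\end{proof}

By Proposition \ref{prop:tor}, we get:

\begin{theo}\label{thm:closed}
Let $\PP$ be a weight graded operad with $\PP(0)=0$, and let $\kappa:\CC\to\PP$ be an acyclic twisting cochain as in Section \ref{sec:twisting}. Then
\[
H\Gamma_*^\PP(A,E)=H_*(E\otimes(\CC\boxtimes W)\circ A,\partial).
\]
For $\xi\in E$, $\gamma\in\CC(X)$, $\ul w\in W(X)$ and $a_X\in A^{\otimes X}$, we have
\begin{align*}
\partial(\xi\otimes\gamma\otimes\ul w\otimes a_X)
={}&\sum_S\sum\pm\ \xi\otimes\gamma'\otimes\ul w/S\otimes\big(\kappa(\gamma'')(a_S),a_{X\smallsetminus S}\big)\\
&-\sum_S\sum\pm\ \xi\cdot\kappa(\gamma')(\diamond,a_{X\smallsetminus S})\otimes\gamma''\otimes\ul w|_S\otimes a_S .
\end{align*}
\end{theo}

If $\PP$ is binary and $\CC=K\PP$, only $|S|=2$ contributes to the first sum and only $|X\smallsetminus S|=1$ to the second. Then $\ul w/S$ and $\ul w|_S$ are the tuples denoted by $c^e_{i,j}(\ul w)$ and $c_{\emptyset,i}(\ul w)$ in \cite{Hof}, and we recover \eqref{eq:hoffbeck}.

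\begin{theo}\label{thm:any}
Let $\PP$ be an operad with $\PP(1)=\KK$ and arbitrary $\PP(0)$. Let $M$ be a cofibrant $\Sigma_*$-module with $M(0)=0$. There is a natural complex $(E\otimes M\circ\tilde A,\partial)$ as in Theorem \ref{thm:main} which computes $H\Gamma^\PP_*(A,E)$ if and only if $M\simeq B\PP_{\geq1}$ as $\Sigma_*$-modules. In this case we also have
\[
H\Gamma^*_\PP(A,E')=H^*(\Hom_\KK(M\circ\tilde A,E'),\partial).
\]
If $\PP_{\geq1}$ is Koszul, the condition reads $M\simeq K\PP_{\geq1}$.

Suppose moreover that $\PP$ is connected, and let $\CC$ be $B\PP$, or $K\PP$ in the Koszul case. Choose equivariant quasi-isomorphisms $i:M\to\CC\boxtimes W$ and $\pi:\CC\boxtimes W\to M$, and an equivariant homotopy $h$ with $i\pi=1+\delta h+h\delta$. Then we can take
\[
\partial=\sum_{k\geq0}\pi\,(\partial_W h)^k\,\partial_W\, i,
\]
where $\partial_W$ is the twisting differential of Theorem \ref{thm:closed}. The sum is finite in each arity.
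\end{theo}

\begin{proof}
The operad $\PP_{\geq1}$ is connected. For this operad and its bar construction, $\Kos_W$ is a resolution of the form considered in Theorem \ref{thm:main}, with generators $B\PP_{\geq1}\boxtimes W$. Hence
\[
\Theta_\PP(r)=\Theta_{\PP_{\geq1}}(r)\simeq B\PP_{\geq1}(r)\otimes W(\ul r)\simeq B\PP_{\geq1}(r).
\]
The first part of the statement now follows from Theorem \ref{thm:main}.

For the second part, the maps $i,\pi,h$ exist because $M$ and $\CC\boxtimes W$ are equivalent and cofibrant. They extend $\Gamma$-linearly to the untwisted modules $M\otimes_{\Sigma_*}\Gamma$ and $(\CC\boxtimes W)\otimes_{\Sigma_*}\Gamma$. The operator $\partial_Wh$ decreases the arity, so it is locally nilpotent.

We apply the perturbation lemma in the form of \cite[Section 2]{Cra}, which does not require $\pi i=1$. It states that the displayed sum is a twisting differential, and that $\sum_k(h\partial_W)^ki$ is a quasi-isomorphism between the twisted complexes. These maps are $\Gamma$-linear. Composing with $\Kos_W\to\Omega$, we get a resolution.
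\end{proof}

\begin{coro}\label{cor:FN}
Suppose that $\PP(1)=\KK$ and that $\PP_{\geq1}$ is Koszul. Over any ground ring, $H\Gamma_*^\PP(A,E)$ is computed by a natural complex whose component of arity $r$ and resolution degree $d$ is the sum of $\binom{d+r-2}{d}$ copies of $E\otimes K\PP_{\geq1}(r)\otimes\tilde A^{\otimes r}$.
\end{coro}

\begin{proof}
Let $G$ be a finite Coxeter group with set of generators $I$. De Concini and Salvetti \cite{DCS} construct a free resolution of $\ZZ$ over $\ZZ[G]$ whose generators in degree $d$ are the flags $I\supset I_1\supset I_2\supset\cdots$ with $\sum_j|I_j|=d$. For $G=\Sigma_r$, this is the Fox--Neuwirth complex (cf. \cite{GS}). A flag amounts to a function $I\to\mathbb N$ of sum $d$, and $|I|=r-1$, so the rank is $\binom{d+r-2}{d}$. Take for $M(r)$ the tensor product of $K\PP_{\geq1}(r)$ with this resolution.
\end{proof}

\subsection{Examples}
\begin{enumerate}
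\item For $\PP=\mathsf{Lie}$, the module $K\PP(r)$ has rank one and degree $r-1$. Let $A$ be a Lie algebra, free of rank $a$ in degree $0$, and let $E$ be concentrated in degree $0$. In degree $n\geq1$, the complex of Corollary \ref{cor:FN} consists of
\[
\sum_{r\geq2}\binom{n-1}{r-2}a^r=a^2(a+1)^{n-1}
\]
copies of $E$. The complex \eqref{eq:hoffbeck} has $\sum_{r=1}^{n+1}(r!)^{n+1-r}a^r$ copies.

\item The operads of unital commutative algebras and of unital Poisson algebras satisfy the hypotheses of Corollary \ref{cor:FN}, with $\tilde A=\mathrm{Cone}(\KK\to A)$. By Remark \ref{rem:extend}, the complex of the underlying non-unital algebra can be kept as a subcomplex.
\end{enumerate}

\subsection{Remark}
One cannot reach operations of arity $0$ by replacing $W$ with a system of projective resolutions which is functorial for all pointed maps, unless $\KK$ contains the rationals. Indeed, the maps $\emptyset_+\to\ul r_+\to\emptyset_+$ would make $W(\emptyset)_0$, with the trivial action, a direct summand of $W(\ul r)_0$. Then $\KK$ would be projective over $\KK[\Sigma_r]$ for all $r$. This is why Section 2 uses a different method.

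\section{The minimal complex and its size}

In this section $\KK$ is a field. The operad $\PP$ satisfies $\PP(1)=\KK$, and its components are finite dimensional and non-negatively graded.

\subsection{Minimal resolutions}
A bounded below complex of finitely generated projective $\KK[\Sigma_r]$-modules is minimal if its differential takes values in the radical. We recall three classical facts. A complex $N$ whose homology is bounded below and finite dimensional in each degree has a minimal cofibrant replacement $N^{\min}$. A quasi-isomorphism between minimal complexes is an isomorphism. For a simple module $D$, we have $N^{\min}_d\otimes_{\Sigma_r}D=\Tor_d^{\Sigma_r}(N,D)$.

We put $M^{\min}(r)=(B\PP_{\geq1}(r))^{\min}$. Theorem \ref{thm:any} gives a resolution $F^{\min}$ with these generators. We call $(E\otimes M^{\min}\circ\tilde A,\partial)$ the \emph{minimal complex}.

\begin{theo}\label{thm:minimal}
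\begin{enumerate}
\item If $(E\otimes M\circ\tilde A,\partial)$ is a complex as in Theorem \ref{thm:any} which computes $\Gamma$-homology, then $M$ is the direct sum of $M^{\min}$ and of a contractible $\Sigma_*$-module.
\item If $\PP$ is connected, then every natural complex which computes $\Gamma$-homology is the direct sum of the minimal complex and of a contractible complex, naturally in $A$ and $E$. The minimal complex is unique up to natural isomorphism.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Theorem \ref{thm:any}, there are quasi-isomorphisms $M^{\min}\to M\to M^{\min}$. Their composite is an isomorphism. So $M^{\min}$ splits off, and the complement is cofibrant and acyclic, hence contractible.

(2) Let $F$ be the $\Gamma$-module which defines the given complex. It is a resolution by Lemma \ref{lem:detect}. So there are homotopy equivalences $u:F^{\min}\to F$ and $v:F\to F^{\min}$.

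Here $\Gamma=\Sur$, and $F^{\min}_r$ is the submodule generated by the components at the sets with at most $r$ elements. Hence $vu$ preserves it. The map induced on
\[
F^{\min}_r/F^{\min}_{r-1}=M^{\min}(r)\otimes_{\Sigma_r}\Gamma(-,\ul r)
\]
is the extension of the endomorphism $vu\otimes_\Gamma R_r$ of $F^{\min}\otimes_\Gamma R_r=M^{\min}(r)$. This endomorphism is a homotopy equivalence, hence an isomorphism. Therefore $vu$ is an automorphism, and $F\cong F^{\min}\oplus\ker v$. The module $\ker v$ is cofibrant and acyclic, hence contractible. It remains to apply $-\otimes_\Gamma L(A,E)$.

The same argument shows that a quasi-isomorphism between two resolutions with minimal generators is an isomorphism.
\end{proof}

In particular, the minimal complex is a direct summand of the complex \eqref{eq:hoffbeck}.

\subsection{Growth in a fixed arity}
From now on, $\KK$ has characteristic $p>0$, and $\PP$ is a connected binary Koszul operad concentrated in degree $0$, except in Lemma \ref{lem:exp}. The algebra $A$ and the module $E$ are finite dimensional and concentrated in degree $0$. Then $K\PP(r)$ lies in degree $r-1$, and $M^{\min}(r)$ is its minimal projective resolution.

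The rate of growth of a sequence of vector spaces is the least integer $c\geq0$ such that their dimensions are $O(n^{c-1})$. The rate of growth $c(r)$ of $M^{\min}(r)$ is the complexity of the module $K\PP(r)$. It vanishes if and only if $K\PP(r)$ is projective, and it is at most the $p$-rank $\lfloor r/p\rfloor$ of $\Sigma_r$ (cf. \cite[Chapter 5]{Ben}).

Let $V$ be a vector space, viewed as a $\PP$-algebra with trivial operations, and take the trivial coefficients $\KK$. Then $\partial$ vanishes, so that
\begin{equation}\label{eq:trivial}
H\Gamma_*^\PP(V,\KK)=\bigoplus_{r\geq1}H_*(\Sigma_r;K\PP(r)\otimes V^{\otimes r}).
\end{equation}

\begin{prop}\label{prop:arity}
The component of arity $r$ of the minimal complex has rate of growth at most $c(r)$. If $\dim V\geq r$, the summand of arity $r$ of $H\Gamma_*^\PP(V,\KK)$ has rate of growth exactly $c(r)$.

For $\PP=\mathsf{Lie}$ we have $c(r)=\lfloor r/p\rfloor$. For $\PP=\mathsf{Com}$, the integer $c(r)$ is the $p$-adic valuation of $r$.
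\end{prop}

\begin{proof}
The first claim holds by the definition of $c(r)$. The summand of arity $r$ in \eqref{eq:trivial} is a finite sum of the groups $H_*(\Sigma_\lambda;K\PP(r))$, where $\Sigma_\lambda$ is a Young subgroup, and every $\lambda$ occurs when $\dim V\geq r$. By a theorem of Hemmer and Nakano \cite[Theorem 4.3.1]{HN}, in the form of \cite[Section 2]{CHN}, the complexity of a $\Sigma_r$-module is the largest rate of growth of its homology over a Young subgroup. None of these numbers changes if we pass to the algebraic closure of $\KK$.

The module $K\mathsf{Lie}(r)$ has dimension one, so its complexity is the $p$-rank of $\Sigma_r$. The module $K\mathsf{Com}(r)$ is the dual of $\mathsf{Lie}(r)$ twisted by the sign. Its complexity is that of $\mathsf{Lie}(r)$, which is the $p$-adic valuation of $r$ by the main result of Cohen, Hemmer and Nakano \cite{CHN}.
\end{proof}

For commutative algebras, the minimal complex thus has the same terms as the Harrison complex in all arities prime to $p$.

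\subsection{Growth in the total degree}
For a complex $N$ of $\Sigma_r$-modules, let $\beta_d(N)$ be the least number of generators of $N^{\min}_d$. Comparing the semisimple quotient of this module with that of a free module, we find
\begin{equation}\label{eq:beta}
\beta_d(N)=\max_{D\text{ simple}}\left\lceil\frac{\dim\Tor_d^{\Sigma_r}(N,D)}{\dim D}\right\rceil .
\end{equation}
So $\beta_d$ is subadditive on extensions. It is at most the number of generators in degree $d$ of any bounded below complex of projective modules equivalent to $N$.

Let $N$ be a non-negatively graded $\Sigma_*$-module with finite dimensional components and $N(0)=0$. We say that $N$ has \emph{exponential type} if there is a constant $c$ such that $\beta_d(N(r))\leq c^{r+d}$ for all $r$ and $d$.

\begin{sublemm}\label{lem:exp}
\begin{enumerate}
\item Suppose that each $N(r)$ is concentrated in one degree, and is a sum of at most $c^r$ modules induced from one-dimensional representations of subgroups of $\Sigma_r$. Then $N$ has exponential type.
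\item If $N$ and $N'$ have exponential type, then so does $N\circ N'$.
\item A connected operad $\PP$ has exponential type if and only if $B\PP$ does.
\end{enumerate}
\end{sublemm}

\begin{proof}
(1) Let $\chi$ be a one-dimensional representation of $H\subset\Sigma_r$. Let $H_p$ be a Sylow $p$-subgroup of $H$, of order $p^k$; we have $k\leq r-1$. The group $\Tor_d^{\Sigma_r}(\mathrm{Ind}_H^{\Sigma_r}\chi,D)=H_d(H;\chi\otimes D)$ is a quotient of $H_d(H_p;\chi\otimes D)$. The module $\chi\otimes D$ has a filtration whose quotients are trivial $H_p$-modules, so the dimension is at most $\dim D\cdot\dim H_d(H_p;\KK)$.

By induction on $k$, the Lyndon--Hochschild--Serre spectral sequence of a central subgroup of order $p$ bounds the Poincar\'e series of $H_p$ by $(1-t)^{-k}$. Hence $\dim H_d(H_p;\KK)\leq2^{r+d}$, and we conclude by \eqref{eq:beta}.

(3) Let $\mathcal T$ be the free operad functor. We claim that $\mathcal T(N)$ has exponential type if $N$ has exponential type and $N(1)=0$.

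The module $\mathcal T(N)(r)$ is a sum of tensor products of components of $N$, indexed by trees with labelled leaves. No coinvariants occur, since these trees have no automorphisms. So $\mathcal T(N^{\min})\to\mathcal T(N)$ is a quasi-isomorphism.

As a graded $\Sigma_*$-module, $N^{\min}$ is a retract of a free $\Sigma_*$-module $N''$ with at most $c^{k+d}$ generators in arity $k\geq2$ and degree $d$, where $c\geq1$. Then $\mathcal T(N^{\min})(r)$ is a graded retract of $\mathcal T(N'')(r)$. The latter is free over $\Sigma_r$ on the planar trees with $r$ leaves whose vertices are decorated by generators.

Such a tree has fewer than $r$ vertices, and the sum of their arities is less than $2r$. There are at most $16^r$ undecorated trees, and at most $2^{r+d}$ ways to distribute a degree $d$ among the vertices. Thus
\[
\beta_d(\mathcal T(N)(r))\leq16^r\,2^{r+d}\,c^{2r+d},
\]
which proves the claim.

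Write $\bar\PP$ and $\overline{B\PP}$ for the parts of arity at least $2$. In each arity, $B\PP$ has a finite filtration with associated graded module $\mathcal T(s\bar\PP)$. Conversely, $\PP$ is quasi-isomorphic to the cobar construction of $B\PP$ (cf. \cite[Section 3]{Fkos}), which has a finite filtration in each arity with associated graded module $\mathcal T(s^{-1}\overline{B\PP})$. Both implications follow from the claim and from subadditivity.

(2) The same count applies to trees with two levels. The composite preserves quasi-isomorphisms because $N'(0)=0$. There are at most $2^r$ planar trees with two levels and $r$ leaves. They have at most $r+1$ vertices, whose arities add up to at most $2r$.
\end{proof}

\begin{theo}\label{thm:exp}
Let $\PP$ be a binary Koszul operad in degree $0$, with $\PP(2)$ finite dimensional. Assume that one of the following conditions holds.
\begin{enumerate}
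\item The operad $\PP$, or its Koszul dual operad $\PP^!$, is the linearization of an operad in sets.
\item Every $\PP(r)$ is a projective $\Sigma_r$-module.
\item As a $\Sigma_*$-module, $\PP$ is a composite of finitely generated binary Koszul operads which satisfy (1) or (2).
\end{enumerate}
Then there is a constant $c$, depending only on $\PP$, such that the minimal complex has dimension at most $\dim E\cdot(c\dim A)^{n+1}$ in every degree $n$.
\end{theo}

\begin{proof}
The $\Sigma_r$-module $\PP(r)$ is generated by the planar binary trees decorated by a basis of $\PP(2)$. There are at most $(4\dim\PP(2))^r$ of them. In case (2), this shows that $\PP$ has exponential type.

If $\PP$ comes from an operad in sets, the same number bounds the number of orbits in arity $r$, and Lemma \ref{lem:exp}(1) applies to $\PP$. If $\PP^!$ comes from an operad in sets, the lemma applies to $K\PP$, since $K\PP(r)$ is a shift of the dual of $\PP^!(r)$ twisted by the sign. By Lemma \ref{lem:exp}(2) and (3), both $\PP$ and $K\PP\simeq B\PP$ have exponential type in all three cases.

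So $M^{\min}(r)_n$ has at most $c_0^{r+n}$ generators, for some constant $c_0$, and it vanishes for $r>n+1$. The dimension of the minimal complex in degree $n$ is therefore at most
\[
\dim E\cdot\sum_{r=1}^{n+1}c_0^{r+n}(\dim A)^r .
\]
The result follows.
\end{proof}

\subsection{Examples and a question}
\begin{enumerate}
\item The commutative, associative and permutative operads come from operads in sets. The Lie and pre-Lie operads are Koszul dual to two of these, and the Poisson operad is $\mathsf{Com}\circ\mathsf{Lie}$ as a $\Sigma_*$-module. So Theorem \ref{thm:exp} applies to all of them.

For these operads, and for nonzero $A$ and $E$, the summand $r=\lceil n/2\rceil$ of the complex \eqref{eq:hoffbeck} already has dimension at least $\exp((\frac14-o(1))\,n^2\log n)$ in degree $n$.

\item Let $\PP=\mathsf{Com}$ and $\dim V=a\geq2$. By \eqref{eq:trivial}, the group $H\Gamma_n^\PP(V,\KK)$ contains $K\PP(n+1)\otimes_{\Sigma_{n+1}}V^{\otimes n+1}$. This module is defined over $\ZZ$, so its dimension is at least its dimension in characteristic $0$. The latter is the dimension of the part of weight $n+1$ of the free graded Lie algebra on $a$ odd generators, which is asymptotic to $a^{n+1}/(n+1)$. Thus no complex at all can improve on Theorem \ref{thm:exp} in this case, except in the value of $c$.

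\item The bound of Theorem \ref{thm:exp} holds as soon as $\PP$ has exponential type. We do not know whether every finitely generated binary Koszul operad has this property. Without it, the minimal complex still satisfies Theorem \ref{thm:minimal} and Proposition \ref{prop:arity}, and it is no larger than the complex of Corollary \ref{cor:FN}.
\end{enumerate}

\end{document}
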